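\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Coarsening Laws for a Driven Ising Chain at Arbitrary Magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the domain description of a weakly driven, low-temperature Ising chain with spin-exchange dynamics, for every fraction $\mu$ of up spins. When the configuration is written as a monotone map, domain diffusion factorizes into two independent systems of coalescing random walks. This gives the domain length distribution at all times and proves the scaling form conjectured by Cornell and Bray. We then prove that the dimer-controlled process of Spirin, Krapivsky, and Redner has the same scaling limit, whose large-length tail is therefore Gaussian. For this process we also establish, in time-integrated form, that the density of up domains of any fixed length decays as $\gamma t^{-5/4}$. The amplitude is found exactly, $\gamma\approx0.371\,\mu^{1/2}(1-\mu)^3[\mu^2+(1-\mu)^2]^{-5/4}$.
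\end{abstract}

\maketitle

\section{Introduction}

Exact results for coarsening with a conserved order parameter are scarce outside the limit where one phase is dilute. In a concentrated system, neighboring domains become correlated as they exchange material and merge, and the equations for their sizes do not close. A simple example is the Ising chain with spin-exchange dynamics and a field $E$ that pushes up spins to the right and down spins to the left.

Cornell and Bray \cite{cb} reduced this chain, for $T\ll E\ll J$, to a domain diffusion (DD) process. They solved it for a vanishing minority fraction and found a length distribution of the form $k\,e^{-k^2/L^2}$. Their simulations suggested this form at all compositions, and by assuming it they obtained the domain density. Spirin, Krapivsky, and Redner \cite{skr} then observed that domains of length two, or dimers, make jumps with a broad distribution and disappear slowly. For the resulting dimer-controlled (DC) process they predicted that short domains decay as $t^{-5/4}$, on the basis of a scaling argument, simulations, and a matched expansion in the dilute limit. They left open the amplitude of this decay, the solution at general composition, and the large-length tail, which in their simulations appeared to lie between an exponential and a Gaussian. Related domain models were later studied by scaling and simulation \cite{gb}, but we know of no solution to these problems.

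Here we solve all three. Let $0<\mu<1$ be the fraction of up spins, and put $\nu=1-\mu$ and $\sigma=\sqrt{\mu^2+\nu^2}$. Let $N(t)$ be the density of all domains and $C_k(t)$ that of up domains of length $k$. Results for down domains follow from $\mu\leftrightarrow\nu$. Our first result is
\begin{equation}
N(t)\simeq\frac{2\mu\nu}{\sigma\sqrt{\pi t}},\qquad
C_k(t)\simeq\frac{\beta k}{t^{3/2}}\exp\Big(-\frac{\nu^2k^2}{4\sigma^2t}\Big),\qquad
\beta=\frac{\mu\nu^3}{2\sqrt\pi\,\sigma^3},
\label{main1}
\end{equation}
where $\simeq$ means that the ratio tends to one. These are the forms proposed in Ref.~\cite{cb}. For the DD process, the formula for $C_k$ holds uniformly for $1\le k\le A\sqrt t$, with any fixed $A$. For the DC process, the formula for $N$ holds as written, and that for $C_k$ gives the limiting distribution of $k/\sqrt t$. Our second result is that in the DC process, for each fixed $k\ge2$,
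\begin{equation}
\int_t^\infty C_k(s)\,ds\simeq\int_t^\infty\frac{\gamma\,ds}{s^{5/4}},\qquad
\gamma=\frac{c_0}{\kappa}\,\frac{\mu^{1/2}\nu^3}{\sigma^{5/2}},
\label{main2}
\end{equation}
with
\begin{equation}
c_0=\frac{2\sqrt2\,\Gamma(11/4)}{\pi^{3/2}}\int_0^{\pi/3}\sqrt{\sin\theta}\,\sin3\theta\,d\theta\approx0.371 .
\label{c0}
\end{equation}
The constant $\kappa$ fixes the tail of the dimer jump law and equals $1$ for the law used in Ref.~\cite{skr}.

In Sec.~II, we define the two processes and derive the factorization on which the paper rests. The DD process is solved in Sec.~III. In Sec.~IV, we bound the effect of the dimers and show that it vanishes on the diffusive scale. Section~V derives Eq.~(\ref{main2}), and Sec.~VI discusses what remains open.

\section{Staircase picture of the dynamics}

We call a $+-$ boundary a \emph{wall}, and write $n=N/2$ for the density of walls. A wall has an up domain of length $k$ on its left and a down domain of length $\ell$ on its right. We say that these two domains \emph{face} each other. In the DD process, the up domain hops one site to the right and the down domain hops one site to the left, each at unit rate. When $k$ or $\ell$ reaches zero, the wall dies and the adjacent domains merge.

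In the DC process all lengths are at least two. A wall with $k,\ell\ge3$ evolves as above. At a wall with a dimer both hops are switched off, and the dimer instead jumps a distance $j\ge1$ into the domain it faces, at rate $r(j)$. If that domain has length $m$ and $j\ge m-1$, the dimer crosses it and joins the next domain of its own sign, so that the wall dies. These conventions complete the algorithm of Ref.~\cite{skr} so that no monomer is ever created. We assume only that $\sum_jr(j)<\infty$ and that the death rate obeys
\begin{equation}
R(m)=\sum_{j\ge m-1}r(j)\simeq\frac{\kappa}{\sqrt{\pi m}},\qquad m\to\infty .
\label{R}
\end{equation}
The first-passage law of Ref.~\cite{skr} has generating function $1-\sqrt{1-z}$, and hence $\kappa=1$. Both processes are invariant under reflection combined with spin reversal, so it suffices to prove each estimate for one sign.

Spin exchange preserves the order within each species. We therefore label the up spins by consecutive integers, and likewise the down spins. Let the height $h_t(i)$ be the label of the last down spin to the left of up spin $i$. The graph of $h_t$ is a staircase whose horizontal segments are the up domains and whose vertical segments are the down domains. A wall is a corner $(a,b)$ with $b=h_t(a)<h_t(a+1)$. This corner is moved only by the wall's own hops and jumps, which decrease $a$ or increase $b$.

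We take the initial state to be translation invariant and view it from a typical up spin. The increments of $h_t$ are then stationary in $i$, and a density per site is $\mu$ times a probability per label. With $\alpha=\nu/\mu$, we assume
\begin{equation}
\big\langle[h_0(i+j)-h_0(i)-\alpha j]^2\big\rangle\lesssim |j|,
\label{init}
\end{equation}
and the same with the species exchanged. Here $\lesssim$ denotes an inequality up to a constant that may depend on $\mu$, $r$, and the initial law. Condition (\ref{init}) covers independent spins, as well as independent domain lengths with finite variance.

Let $e_x$ be the map of the integers that sends $x$ to $x+1$ and fixes all other points. The hop of an up domain at height $y$ is the replacement $h\to e_y\circ h$. The hop of a down domain transfers the up spin $i$ on its left to the next up domain, which is the replacement $h\to h\circ e_i$. Each replacement does nothing if the corresponding domain is absent. We may thus attach an independent unit-rate Poisson clock to \emph{every} height $y$ and \emph{every} label $i$. Since composition on the left commutes with composition on the right, the DD process is
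\begin{equation}
h_t=\phi_t\circ h_0\circ X_t .
\label{factor}
\end{equation}
Here $\phi_t$ is the product of the $e_y$ in the order in which the height clocks ring. It is the flow of coalescing walkers that step to the right at unit rate. The map $X_t$ is the product of the $e_i$ in reverse order, and by time reversal it has the same law as $\phi_t$. Each factor is the familiar graphical construction of coalescing walks and the voter model \cite{liggett}. The new point is that all three maps in Eq.~(\ref{factor}) are independent.

We drive the DC process with the same clocks, ignoring a ring at a wall with a dimer, and use separate clocks for the dimer jumps.

\section{Domain diffusion for arbitrary $\mu$}

\subsection{Length distribution}

The separation of two coalescing walkers is a symmetric random walk absorbed at zero. In terms of modified Bessel functions, its propagator is $q_t(m,\ell)=e^{-2t}[I_{m-\ell}(2t)-I_{m+\ell}(2t)]$. Applying the three maps in Eq.~(\ref{factor}) to two adjacent labels gives the density of down domains of length $\ell$ at any time:
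\begin{equation}
C^-_\ell(t)=\mu\sum_{j,m\ge1}q_t(1,j)\,\Pr[h_0(j)-h_0(0)=m]\,q_t(m,\ell).
\label{exact}
\end{equation}
For independent initial spins, the middle factor is $\binom{j+m-1}{m}\mu^j\nu^m$.

By the local central limit theorem, the first factor $q_t(1,j)=(j/t)e^{-2t}I_j(2t)$ approaches
\begin{equation}
f_t(j)=\frac{j}{2\sqrt\pi\,t^{3/2}}\,e^{-j^2/4t},
\end{equation}
the known gap distribution of coalescing walks \cite{dba,sniady}. By Eq.~(\ref{init}), the middle factor acts on the diffusive scale as a dilation by $\alpha$, which turns $f_t$ into $\alpha f_{\alpha^2t}$. The last factor is absorbing diffusion for a time $t$, which turns this into $\alpha f_{(1+\alpha^2)t}$. Thus $C_\ell^-\simeq\nu f_{\sigma^2t/\mu^2}(\ell)$.

The limit is uniform for $1\le\ell\le A\sqrt t$. Indeed, $q_t(m,\ell)/\ell$ is the average of $q_t(1,m-\ell+2j-1)$ over $1\le j\le\ell$, and $t\,q_t(1,x\sqrt t)\to f_1(x)$ uniformly in $x$. Summing Eq.~(\ref{exact}) over $\ell$ replaces the last factor by a survival probability, which also converges uniformly, and gives $n\simeq\mu\nu/(\sigma\sqrt{\pi t})$. Exchanging $\mu$ and $\nu$ proves Eq.~(\ref{main1}) for the DD process.

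\subsection{Surroundings of a short domain}

To treat dimers, we need to know what a short domain faces. Consider $M$ walkers started at $x_1<\dots<x_M$, with $x_M-x_1=o(\sqrt t)$. The probability that they reach $y_1<\dots<y_M$ without meeting is $\det[p_t(y_j-x_i)]$, where $p_t$ is the Poisson law of mean $t$ \cite{km}. Taking divided differences of the rows extracts the factor $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The $q$th divided difference is $1/q!$ times an average of nearby translates of $\partial_t^qp_t$. After rescaling, the latter converges in $L^1$ to a Gaussian times the $q$th Hermite polynomial. We thus recover the standard asymptotics for nonintersecting walkers \cite{fisher},
\begin{equation}
\det[p_t(y_j-x_i)]\approx\frac{\Delta(x)}{\prod_{q<M}q!}\,\Phi_t(y-x_1-t),\qquad
\Phi_t(y)=\frac{\Delta(y)}{t^{M(M-1)/2}}\prod_{j}\frac{e^{-y_j^2/2t}}{\sqrt{2\pi t}}.
\label{vicious}
\end{equation}
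The error, summed over $y$, is negligible compared with the total mass, which is of order $\Delta(x)\,t^{-M(M-1)/4}$.

Let $1\le K=o(\sqrt t)$. A wall with $k\le K$ sits at label $0$ precisely when $h_t(-K)<h_t(0)<h_t(1)$. We apply Eq.~(\ref{vicious}) to $X_t$, with $x=(-K,0,1)$. The map $h_0$ dilates the gaps, turning $\Phi_t$ into $\alpha^3\Phi_{\alpha^2t}$. Since $\Phi_t$ solves the diffusion equation and vanishes when two walkers meet, $\phi_t$ then yields $\alpha^3\Phi_{(1+\alpha^2)t}$. Hence, for bounded continuous $g$, the density $C_{k,\ell}$ of walls with lengths $k$ and $\ell$ obeys
\begin{equation}
\sum_{k\le K}\sum_\ell C_{k,\ell}(t)\,g(\ell/\sqrt t)=\frac{K(K+1)}{2t^{3/2}}\big[\beta\langle g(Y)\rangle+o(1)\big],
\qquad Y=\frac\sigma\mu\,(y_3-y_2).
\label{joint}
\end{equation}
Here $y_1<y_2<y_3$ have density proportional to $\Delta(y)e^{-|y|^2/2}$, like the eigenvalues of a $3\times3$ matrix from the Gaussian orthogonal ensemble. The prefactor $\beta$ is fixed by the case $K=1$, $g=1$.

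We also need that short domains seldom occur at adjacent walls:
\begin{equation}
\text{the density of walls with $k\le K$ whose left or right neighbor has a length $\le K$ is } o(K^2t^{-3/2}).
\label{isolated}
\end{equation}
If the neighbor's short domain is up, four walkers of $X_t$ with spacings $K,1,K$ must avoid each other. By Eq.~(\ref{vicious}), this has probability $O(K^5t^{-3})$.

If it is down, condition on $h_0$ and on $X_t$, whose three walkers avoid each other with probability $O(K^2t^{-3/2})$. The range of $\phi_t$ must then contain a second point within $K$ of $\phi_t(y)$, for one of two given values of $y$. For any $B$, this requires either that the walker from $y$ has met one started $B\sqrt t$ away, or that two adjacent walkers started within that distance end at a separation between $1$ and $K$. The first probability is small for large $B$, and the second is $O(BK^2/t)$. This proves (\ref{isolated}).

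Both (\ref{joint}) and (\ref{isolated}) hold for every sequence $K=o(\sqrt t)$. They therefore also hold for $K=x\sqrt t$, when $t\to\infty$ first and then $x\to0$.

\section{Scaling limit of the dimer-controlled process}

Let $d_m(t)$ be the density of dimers, of either sign, that face a domain of length $m$. Put
\begin{equation}
\rho=\sum_md_m,\qquad D_\theta(t)=\int_0^t\sum_mm^\theta d_m(s)\,ds .
\end{equation}
The DC staircase departs from the DD rules in two ways. The jumps of a dimer sweep area at a rate $\lesssim\sqrt m$, by Eq.~(\ref{R}). The ignored hops would have swept area at a rate $\lesssim m$. These effects are measured by $D_{1/2}$ and $D_1$, respectively, and our main task is to show that $D_1\ll\sqrt t$.

\subsection{Bounds on the number of domains}

By Eq.~(\ref{R}), the death rate $|\dot n|$ lies between two constant multiples of $\sum m^{-1/2}d_m$. Also $\sum md_m\le1$. H\"older's inequality then gives $\rho\lesssim|\dot n|^{2/3}$ and $\sum\sqrt m\,d_m\lesssim|\dot n|^{1/3}$, so that
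\begin{equation}
\int_t^{t+\tau}\rho\,ds\lesssim[n(t)^2\tau]^{1/3},\qquad
D_{1/2}(t+\tau)-D_{1/2}(t)\lesssim[n(t)\tau^2]^{1/3}.
\label{holder}
\end{equation}

Let $n_K=\sum_{k\le K}C_k$. For $1\le K\le L$, consider $\sum_k\psi(k)C_k$ with $\psi(k)=Le^{-k/L}-Ke^{-k/K}$. This function is nonincreasing, with $0\le\psi\le L$ and $|\psi'|\le e^{-k/L}$. If no hop were ignored, the hops would contribute the second difference of $\psi$, which is at most $O(1/L)-e^{-k/K}/K$. The ignored hops change the total by $O(\rho)$. Deaths and the lengthening of up domains lower the sum. The only other event is the shortening of an up domain by the dimer that it faces, which contributes
\begin{equation*}
\sum_{j\le k-2}r(j)[\psi(k-j)-\psi(k)]\lesssim\sqrt k\,e^{-k/2L}+\frac L{\sqrt k}\lesssim LR(k),
\end{equation*}
as one sees by splitting the sum at $j=k/2$. These terms add up to $O(L|\dot n|)$. Integrating over time, we obtain
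\begin{equation}
\int_t^{t+\tau}n_K\,ds\lesssim K\Big\{Ln(t)+\frac{\tau n(t)}L+[n(t)^2\tau]^{1/3}\Big\}.
\label{small0}
\end{equation}

Write $n=n(t)$ and suppose that the density stays above $n/2$ for a time $\tau$. Take $K=4/n$. Domains longer than $K$ have density at most $n/4$, so $n_K\ge n/4$ throughout. With $L=BK$, Eq.~(\ref{small0}) reads $n^2\tau\lesssim B+n^2\tau/B+(n^2\tau)^{1/3}$. For a large constant $B$ this forces $\tau\lesssim n^{-2}$, and summing the successive halving times gives $n\lesssim t^{-1/2}$. Returning to Eq.~(\ref{holder}), and to Eq.~(\ref{small0}) with $L=\sqrt t$, we have for $1\le K\le\sqrt t$
\begin{equation}
n\lesssim t^{-1/2},\qquad\int_{t/2}^{2t}\rho\,ds\lesssim1,\qquad D_{1/2}\lesssim\sqrt t,\qquad\int_{t/2}^tn_K\,ds\lesssim K.
\label{apriori}
\end{equation}

\subsection{Fluctuations of the staircase}

Dimers that face very long domains are the most disruptive, so we next show that such domains are rare. Define the displacement of the staircase in the moving frame, and its maximum,
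\begin{equation*}
z_i(s)=h_s(i-\lfloor s\rfloor)-s-h_0(i),\qquad Z_i=\sup_{s\le2t}|z_i(s)| .
\end{equation*}
We claim that for large $t$ and $\sqrt t\le\Lambda\le t$,
\begin{equation}
\Pr[Z_i>\Lambda]\lesssim P(\Lambda)\equiv\min\Big\{\frac t{\Lambda^2}+\frac{D_1(2t)}\Lambda,\ \frac{t\ln^4t}{\Lambda^2}+\frac{D_{1/2}(2t)}\Lambda\Big\}.
\label{P}
\end{equation}

Let $t'=\lceil4t\rceil$ and $F(x)=(\pm x-\Lambda/2)_+$. Let $u_s$ be the average of
\begin{equation*}
F\big(h_s(i-t'+\xi)+\xi'-t'-h_0(i)\big)
\end{equation*}
over independent Poisson variables $\xi,\xi'$ of mean $t'-s$. By Eq.~(\ref{factor}), $u_s$ is a martingale under the DD rules. From $F(x)\le x^2/\Lambda$ and Eq.~(\ref{init}), we get $\langle u_0\rangle\lesssim t/\Lambda$. Under the DC rules $u_s$ acquires a drift. Since $|F'|\le1$ and the increments of $h_s$ are stationary, the positive part of this drift has a mean integral $\lesssim D_1(2t)$. For the upper sign the ignored hops only lower $u_s$, and $D_1$ may be replaced by $D_{1/2}$.

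If $\pm z_i(s)>\Lambda$, then $u_s\gtrsim\Lambda$, because $\xi$ and $\xi'$ fall on either side of their means with probability bounded below. Stopping at the first such time gives the first bound in Eq.~(\ref{P}) for both signs, and the second bound for upward displacements.

For downward displacements we follow the walls. Define the \emph{lag} $\lambda$ of a wall, from some starting time, as the largest amount by which the decrease of $a$ or the increase of $b$ falls short of the elapsed time, up to time $2t$. A wall hops freely whenever it has no dimer. Hence $\lambda$ is at most its time spent with a dimer plus the maximal fluctuation of two Poisson processes. Also $\lambda\le2t$.

Apply Chebyshev's inequality to Eq.~(\ref{init}) on dyadic scales and use the monotonicity of $h_0$. Outside an event of probability $O(1/\Lambda)\lesssim t/\Lambda^2$, this gives constants $c,c'>0$ with
\begin{equation*}
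c|j|-\Lambda/2\le|h_0(i+j)-h_0(i)|\le c'|j|+\Lambda/2\qquad\text{for all }j.
\end{equation*}
Suppose that $z_i(s)<-\Lambda$. Let the wall that ends the domain of spin $i-\lfloor s\rfloor$ have initial label $i+j$, and lag $\lambda$ from time $0$. Then $j\ge-\lambda$ and $h_0(i+j)-h_0(i)<\lambda-\Lambda$. Together these imply $\lambda\ge c''(\Lambda+|j|)$. Summing over $j$, the probability is bounded by a constant times the sum, per site, of all lags exceeding $c''\Lambda$.

We may assume $\Lambda\ge\sqrt t\ln^2t$, since otherwise the second bound is trivial. Put $m_0=\Lambda^2/\ln^4t$. A dimer facing $m\le m_0$ dies at a rate $\gtrsim m_0^{-1/2}$. The time a wall spends in such states is therefore dominated by an exponential variable of mean $O(\Lambda/\ln^2t)$. This time and the Poisson fluctuation are both below $c''\Lambda/4$, except with a probability smaller than any power of $t$. Otherwise, at least half of each large lag is time spent with a dimer facing $m>m_0$. Per site, this time is at most $2t/m_0$, because $\sum md_m\le1$. This completes the proof of Eq.~(\ref{P}).

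\subsection{Total effect of the dimers}

Equation (\ref{P}) has two consequences for $\sqrt t\le\Lambda\le t$. First, if the spins $i-\lfloor s\rfloor$ and $i'-\lfloor s\rfloor$ lie in the same domain, then $Z_i+Z_{i'}\ge h_0(i')-h_0(i)$. Taking $i'-i=\lfloor\Lambda/2\rfloor$ shows that the fraction of spins in domains longer than $\Lambda$ is $\lesssim P(\Lambda)$. Thus
\begin{equation}
\sum_{m>\Lambda}m\,d_m(s)\lesssim P(\Lambda),\qquad s\le2t.
\label{mass}
\end{equation}

Second, the density of walls that have a length $\ge\Lambda$ at some time in $[t,2t]$ is $\lesssim\sqrt{P(\Lambda)/t}$. To prove this, fix a small $\eta>0$. We may assume $P(\Lambda)<\eta^2$, since $n\lesssim t^{-1/2}$. Put $K=\lceil\sqrt{tP(\Lambda)}\rceil\le2\eta\Lambda$. By Eq.~(\ref{apriori}), there is a time $t_0\in[t/2,t]$ with $n_K(t_0)\lesssim K/t$. By Eq.~(\ref{apriori}) and Markov's inequality, the walls whose lag from $t_0$ exceeds $\eta\Lambda$ have density $\lesssim1/\Lambda$.

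Consider any other wall, and suppose that it has $\ell\ge\Lambda$ at time $s$. Let $i-\lfloor t_0\rfloor$ be one of the last $K$ spins of its up domain at $t_0$, and put $i'=i+\lceil4\eta\Lambda\rceil$. At time $s$, spin $i'-\lfloor s\rfloor$ lies beyond the long domain, so that
\begin{equation*}
Z_i+Z_{i'}+h_0(i')-h_0(i)\ge(1-\eta)\Lambda .
\end{equation*}
For small $\eta$ this has probability $\lesssim P(\Lambda)$, and each such wall accounts for $K$ distinct labels $i$. The total density is therefore $\lesssim K/t+1/\Lambda+P(\Lambda)/K\lesssim\sqrt{P(\Lambda)/t}$, as claimed. A dimer facing a length of order $\Lambda$ dies at a rate of order $\Lambda^{-1/2}$, and each wall dies only once. Hence
\begin{equation}
\int_t^{2t}\sum_{\Lambda\le m<2\Lambda}d_m\,ds\lesssim\sqrt{\Lambda P(\Lambda)/t}.
\label{shell}
\end{equation}

We now use these bounds three times.

(i) Since $D_{1/2}\lesssim\sqrt t$, we have $P(\Lambda)\lesssim t^{-3/10}$ at $\Lambda=t^{4/5}$. The lengths $m\le\Lambda$ contribute $\lesssim\Lambda n(t)$ to the growth of $D_{1/2}$ during $[t,2t]$. By Eq.~(\ref{mass}), the others contribute $\lesssim t\Lambda^{-1/2}P(\Lambda)$. Both terms are $O(t^{3/10})$. Summing over dyadic times gives $D_{1/2}\lesssim t^{3/10}$.

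(ii) Now $P(\Lambda)\lesssim t\ln^4t/\Lambda^2+t^{3/10}/\Lambda$. Split the sum that defines $D_1$ at $\sqrt t$ and at $\Lambda=t^{33/40}$. The lowest range contributes $\lesssim t^{3/4}n(t)$. Using Eq.~(\ref{shell}) on dyadic shells in the middle range and Eq.~(\ref{mass}) above it, we find
\begin{equation*}
D_1(2t)-D_1(t)\lesssim t^{1/4}+\Lambda^{1/2}\ln^2t+\Lambda t^{-7/20}+tP(\Lambda).
\end{equation*}
Each term is $O(t^{19/40})$, and so
\begin{equation}
D_1(t)\lesssim t^{19/40}.
\label{D1}
\end{equation}

(iii) Finally, $P(\Lambda)\lesssim t/\Lambda^2+t^{19/40}/\Lambda$. For $A\ge1$, use Eq.~(\ref{shell}) between $A\sqrt t$ and $t$, and Eq.~(\ref{mass}) above $t$. This gives the first of the bounds
\begin{equation}
\int_t^{2t}\sum_{m>A\sqrt t}d_m\,ds\lesssim A^{-1/2}t^{-1/4}+t^{-21/80}\ln t,\qquad
\int_t^{2t}\rho\,ds\lesssim t^{-1/4}.
\label{tail}
\end{equation}
The second follows because the lengths $m\le\sqrt t$ contribute $\lesssim t^{1/4}n(t)$.

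\subsection{Comparison with domain diffusion}

Run the DC process $h$ and the DD process $\tilde h$ from the same initial state with the same clocks. Under the DD rules, $\langle|h_t(i)-\tilde h_t(i)|\rangle$ is constant. Indeed, a label clock replaces the difference at $i$ by that at $i+1$, which has the same law, while the height clocks make it a symmetric walk absorbed at zero. Only the dimers can increase this mean. The area between the two staircases, per label, is therefore $\lesssim D_1(t)$.

Let $K=t^{0.49}$, and call a wall \emph{wide} if $k,\ell\ge3K$. The squares of side $2K$ centered on the wide walls of one process are disjoint. If the other process has no wall in such a square, its staircase there consists of at most a vertical segment followed by a horizontal one. The two staircases then enclose an area $\gtrsim K^2$. By Eq.~(\ref{D1}), such squares have density $\lesssim D_1/K^2=o(t^{-1/2})$. Apart from these exceptions, every wide wall of either process has its own partner in the other.

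Almost all DD walls are wide, so $n\ge[1-o(1)]\,\tilde n$. Conversely, for any $\delta>0$, Eq.~(\ref{apriori}) provides a time in $[(1-\delta)t,t]$ at which the DC walls that are not wide have density $O(K/\delta t)=o(t^{-1/2})$. At that time $n\le[1+o(1)]\,\tilde n$. Since $n$ is nonincreasing and $\delta$ is arbitrary, $n(t)\simeq\tilde n(t)$.

The pairing thus includes all but a vanishing fraction of the walls of both processes. It preserves their order and moves each by $o(\sqrt t)$. Consequently, \emph{any fixed number of consecutive domain lengths, divided by $\sqrt t$, have asymptotically the same joint law in the two processes.} This proves Eq.~(\ref{main1}) for the DC process. It also transfers (\ref{joint}) and (\ref{isolated}) to it, for $K=x\sqrt t$ with $t\to\infty$ and then $x\to0$.

\section{Density of short domains}

Fix a large $A$ and a small $\delta$, and consider the time window $[s,(1+\delta^2)s]$. We take the limits in the order $s\to\infty$, $\delta\to0$, $A\to\infty$. Pick a wall $w$ at random at time $s$. Let $s^{1/4}\Theta$ be the time it spends during the window with $k=2$ and $\ell\le A\sqrt s$. We first show that $\langle\Theta\rangle$ can be computed as if the neighbors of $w$ never had dimers.

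For $w$ and its two neighbors, define \emph{free lengths} $\hat k$ and $\hat\ell$. They start from the true lengths and respond to every ring of the relevant hop clocks, including the ignored rings, but not to jumps or mergers. After a wall dies, we continue them with fresh clocks. The two free lengths of a wall are independent symmetric walks. Call a free length \emph{critical} if it is at most $s^{1/3}$ at some time in the window.

Until a wall first has a dimer, its true lengths can fall below the free ones only through rings ignored by its neighbors. By Eq.~(\ref{tail}), the mean number of these per wall is $O(s^{1/4})$. Apart from an event of vanishing probability, a wall with no critical length therefore keeps both true lengths above $s^{1/3}/2$.

A free length that starts at $x\sqrt s$ is critical with limiting probability ${\rm erfc}(x/2\delta)$. By Eq.~(\ref{main1}), its overall probability of being critical is $O(\delta^2)$. Let $\mathcal E$ be the event that both $w$ and one of its neighbors have a critical length. Then
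\begin{equation}
\limsup_{s\to\infty}\Pr[\mathcal E]=o(\delta^2).
\label{E}
\end{equation}
Indeed, the probability that some critical length starts above $B\delta\sqrt s$ is $\lesssim\delta^2\int_B^\infty x\,{\rm erfc}(x/2)\,dx$, and this integral is small for large $B$. The probability that both lengths start below $B\delta\sqrt s$ is $o(\delta^2)$, by (\ref{isolated}).

Now define an \emph{isolated wall}, which has the same initial lengths and clocks as $w$, but whose neighbors perform every hop and never jump. Let $\Theta'$ be its value of $\Theta$. Outside $\mathcal E$ and an event of vanishing probability, either $w$ has no dimer or its neighbors have none, and in both cases $\Theta=\Theta'$. While either time accumulates, the wall dies at a rate $\gtrsim A^{-1/2}s^{-1/4}$. Hence the second moments of $\Theta$ and $\Theta'$ are $\lesssim A\delta^2+o(1)$. By the Cauchy--Schwarz inequality and Eq.~(\ref{E}), the exceptional events contribute $o(\delta^2)$ to each mean.

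For the isolated wall, $(k,\ell)/\sqrt s$ converges to a planar Brownian motion until one coordinate vanishes. Suppose that $k$ reaches $2$ first, when $\ell=y\sqrt s$. From then on, $k$ is a walk reflected at $2$. It accumulates a time of order $s^{1/4}$ at $k=2$ within a real time of order $\sqrt s$. This period is negligible compared with the window, and during it the hops change $\ell$ only by an amount of order $s^{1/4}$.

The jumps, however, change $\ell$ on the scale $\sqrt s$. Equation (\ref{R}) gives $\sum_jr(j)(1-e^{-pj})\simeq\kappa\sqrt p$ as $p\to0$. The distance jumped during a dimer time $us^{1/4}$, divided by $\sqrt s$, thus converges to the stable subordinator $S_u$ with $\langle e^{-pS_u}\rangle=e^{-u\kappa\sqrt p}$. Almost surely, this process crosses a given level by jumping from strictly below it to strictly above it \cite{bertoin}. The wall therefore dies when $S$ crosses $y$, without ever having had a down dimer. By symmetry, if $\ell$ reaches $2$ first, then $\Theta'=0$ in the limit.

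The mean time $U(y)$ that $S$ spends below $y$ satisfies $\int e^{-py}\,dU(y)=1/(\kappa\sqrt p)$, so that
\begin{equation}
U(y)=\frac{2\sqrt y}{\kappa\sqrt\pi}.
\label{U}
\end{equation}
With the restriction $\ell\le A\sqrt s$, the limiting conditional mean of $\Theta'$ is $g_A(y)=U(y)-U((y-A)_+)$. The bounded second moment justifies taking the limit of the mean.

The function $g_A$ is bounded and H\"older continuous with exponent $1/2$, and $g_A(0)=0$. We may therefore replace $y$ by the initial value of $\ell/\sqrt s$, and drop the condition that $k$ arrives first. Since the increments of $\hat\ell$ are independent of $\hat k$, the error is $O(\delta^{5/2})$. Equation (\ref{joint}) now gives
\begin{equation}
n(s)\sqrt s\,\langle\Theta\rangle=\beta\langle g_A(Y)\rangle\int_0^\infty x\,{\rm erfc}\Big(\frac x{2\delta}\Big)dx+o(\delta^2)
=\beta\langle g_A(Y)\rangle\,\delta^2+o(\delta^2).
\end{equation}
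The dimers with $\ell\le A\sqrt s$ contribute $n(s)s^{1/4}\langle\Theta\rangle$ to the integral of $C_2$ over the window. We sum over the windows $s=t(1+\delta^2)^j$, $j\ge0$, and let $\delta\to0$. By Eq.~(\ref{tail}), the remaining dimers are negligible as $A\to\infty$, while $g_A$ increases to $U$. Thus
\begin{equation}
\int_t^\infty C_2\,ds\simeq4\gamma t^{-1/4},\qquad\gamma=\frac{2\beta}{\kappa\sqrt\pi}\,\big\langle\sqrt Y\big\rangle .
\label{gamma}
\end{equation}

To evaluate the average, use polar coordinates $(v,\theta)$ in the plane orthogonal to $(1,1,1)$. Then $y_3-y_2=\sqrt2\,v\sin\theta$, with $0<\theta<\pi/3$, and the weight is $v^4e^{-v^2/2}\sin3\theta\,dv\,d\theta$. Hence
\begin{equation*}
\big\langle\sqrt Y\big\rangle=\sqrt{\frac{2\sigma}\mu}\;\frac{\Gamma(11/4)}{\Gamma(5/2)}\;\frac32\int_0^{\pi/3}\sqrt{\sin\theta}\,\sin3\theta\,d\theta .
\end{equation*}
Substitution into Eq.~(\ref{gamma}) gives Eqs.~(\ref{main2}) and (\ref{c0}) for $k=2$.

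For the other lengths, fix $K\ge2$ and count the up domains of length at most $K$:
\begin{equation}
\frac{dn_K}{dt}=C_{K+1}-C_K+O(|\dot n|)+O(\epsilon_K).
\label{balance}
\end{equation}
Here $\epsilon_K$ is the density of walls with $k\le K$ whose left neighbor has a dimer. It accounts for the ignored hops, the jumps, and the death of that neighbor. The term $O(|\dot n|)$ accounts for the wall's own death, for its ignored hops at $k=K+1$, and for jumps that cut $k$ to $K$ or less. For fixed $K$, each of these occurs at a rate bounded by a constant times the death rate.

In any window, a dimer counted by $\epsilon_K$ requires $\mathcal E$ or an event of vanishing probability. The estimates above, together with Eq.~(\ref{tail}), therefore give $\int_t^\infty\epsilon_K\,ds=o(t^{-1/4})$. Integrating Eq.~(\ref{balance}) yields $\int_t^\infty(C_{K+1}-C_K)\,ds=o(t^{-1/4})$. By induction, Eq.~(\ref{main2}) holds for every $k\ge2$.

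\section{Summary and Discussion}

The hops of up and down domains act on opposite sides of a monotone map, and this makes domain diffusion solvable at any magnetization. The form $ke^{-k^2/L^2}$ appears at all $\mu$ because it is preserved both by dilation and by absorbing diffusion. The dimers leave the scaling limit unchanged. In particular, the scaling function has a Gaussian tail. Neither the intermediate tail seen in the simulations of Ref.~\cite{skr}, nor the exponential tail of the independent-domain approximation, describes this limit.

For short domains, we have proved the $t^{-5/4}$ law of Ref.~\cite{skr} in integrated form and determined its amplitude. It is the product of the flux $\beta t^{-3/2}$ of vanishing domains and their mean lifetime as dimers. Two effects enter this lifetime that a radiation boundary condition with a single rate does not resolve. The length faced by a vanishing domain follows the three-walker law of Eq.~(\ref{joint}), which differs from the law of a typical domain. Moreover, the dimer crosses a finite fraction of that length before its final jump, so its mean lifetime is $(2/\pi)/R(\ell)$ instead of $1/R(\ell)$.

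Several questions remain. For the DC process, we have not removed the time integration from Eq.~(\ref{main2}), nor derived the crossover at $k\sim t^{1/4}$. We have also taken the reduction from spins to domains as given. Finally, the persistence exponent at general $\mu$ \cite{cb} depends on the entire history of the staircase. Equation (\ref{factor}) holds for that history as well, and may offer a way to compute it.

\end{document}
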